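\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\TW}{\mathrm{TW}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[An elementary proof of the convergence rate to the Tracy--Widom laws]
{An elementary proof of the convergence rate to the Tracy--Widom laws for Wigner matrices}
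\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schnelli and Xu that the law of the rescaled largest eigenvalue of a real or complex Wigner matrix of size $N$ approaches the Tracy--Widom law at rate $O(N^{-1/3+\omega})$. The only random matrix input is the Gaussian case. We apply the Lindeberg replacement to a function of the resolvent at a real point above the spectrum. Third moments are handled by reversing the signs in one row and column. The remaining error is a small multiple of the distance being estimated, and is removed by iteration. The proof uses no local law, eigenvalue rigidity, Dyson Brownian motion or iterated cumulant expansion.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the speed of convergence in the edge universality of Wigner matrices. If $\lambda_N$ is the top eigenvalue of such a matrix of size $N$, then
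\begin{equation}\label{limit}
\P\big(N^{2/3}(\lambda_N-2)<r\big)\longrightarrow \TW_\beta(r)\,,\qquad N\to\infty\,,
\end{equation}
for every $r\in\R$. Here $\TW_\beta$ is the Tracy--Widom distribution function \cite{TW1,TW2}, with $\beta=1$ in the real case and $\beta=2$ in the complex case. Beyond the Gaussian ensembles, \eqref{limit} is due to Soshnikov \cite{So} for symmetric entry distributions, to Tao and Vu \cite{TV} for vanishing third moments, and to Erd\H{o}s, Yau and Yin \cite{EYY} without either restriction.

Bourgade \cite{Bo} bounded the error in \eqref{limit} by $N^{-2/9+\omega}$ using Dyson Brownian motion; the dynamical approach was developed further in \cite{LX}. Schnelli and Xu \cite{SX} then reached $N^{-1/3+\omega}$. Their proof starts from the strong local law and eigenvalue rigidity. It treats third moments by cumulant expansions iterated to arbitrary order, and fourth moments by a hierarchy of comparisons which ends with estimates on the Gaussian correlation kernels. In their extension to generalized Wigner matrices \cite{SX2}, a Gr\"onwall argument replaces the hierarchy, while the other ingredients remain.

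We prove the theorem of \cite{SX}, under the same assumptions, without these ingredients. Given the Gaussian case, our tools are Taylor's formula, the Schur complement formula, Cauchy interlacing and Burkholder's inequality. The two symmetry classes are treated together.

The argument builds on several earlier ideas. The Lindeberg replacement was brought to random matrices in \cite{Ch} and applied at the edge in \cite{TV,EYY}. Erd\H{o}s and Xu \cite{EX}, in their work on small deviations, bounded the comparison error by the probability that $\lambda_N$ lies in a short interval and fed this bound back into the comparison. We use their device, with intervals of length close to $N^{-1}$. Traces of the resolvent at a real point beyond the spectrum are the barriers of \cite{BSS,SV}, and high powers of the resolvent are used to locate the spectrum in \cite{BvH}. The Schur complement computation in Lemma~\ref{lem:resolvent} is the usual first step towards a local law, see \cite{BK}; here no further step is needed. Finally, our sign reversal exploits the same parity as the unmatched indices of \cite{EYY,SX}. It is a matrix version of the classical fact that third moments do not contribute to the first correction in the central limit theorem for symmetric sets, cf.~\cite{Es}.

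\subsection{Setup and main results}
Fix $\beta\in\{1,2\}$. Let $\cH$ be the real vector space of $N\times N$ real symmetric $(\beta=1)$ or complex Hermitian $(\beta=2)$ matrices. We write $\lambda_1(A)\le\dots\le\lambda_N(A)$ for the eigenvalues of $A\in\cH$.

\begin{assumption}\label{assump}
The random matrix $H\in\cH$ has the following properties.
\begin{enumerate}
\item[(i)] The entries $H_{ab}$, $a\le b$, are independent and have mean zero.
\item[(ii)] For $a<b$ we have $\E|H_{ab}|^2=1/N$, and also $\E H_{ab}^2=0$ if $\beta=2$.
\item[(iii)] There are constants $\mu_k$, independent of $N$, with $\E|\sqrt N H_{ab}|^k\le\mu_k$ for all $a,b$ and $k\ge2$.
\end{enumerate}
\end{assumption}

The entries need not be identically distributed. Throughout, $W$ is a GOE $(\beta=1)$ or GUE $(\beta=2)$ matrix, that is, a Gaussian matrix satisfying (i) and (ii) with $\E W_{aa}^2=2/(\beta N)$. We enlarge the $\mu_k$ so that $W$ satisfies (iii). In our normalization, Theorems 1 and 2 of Johnstone and Ma give the following.

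\begin{theorem}[Gaussian ensembles, \cite{JM}]\label{thm:gauss}
Let $\Lambda_N:=\sqrt N\lambda_N(W)$ and fix $r_0\in\R$. Uniformly in $r\ge r_0$,
\begin{align*}
\P\big(N^{1/6}(\Lambda_N-2\sqrt N)<r\big)&=\TW_2(r)+O(N^{-2/3})&&\text{if }\beta=2,\\
\P\big((N-1)^{1/6}(\Lambda_N-\sqrt{4N-2})<r\big)&=\TW_1(r)+O(N^{-2/3})&&\text{if $\beta=1$ and $N$ is even.}
\end{align*}
\end{theorem}

Our aim is to prove the next statement, which is Theorem 1.3 of \cite{SX}.

\begin{theorem}[Wigner matrices]\label{thm:main}
Suppose that $H$ satisfies Assumption~\ref{assump}, and let $r_0\in\R$ and $\omega>0$. There is $N_0$, depending only on $r_0$, $\omega$ and $(\mu_k)$, such that for $N\ge N_0$,
\begin{equation}\label{main}
\sup_{r>r_0}\Big|\P\big(N^{2/3}(\lambda_N(H)-2)<r\big)-\TW_\beta(r)\Big|\le N^{-1/3+\omega}.
\end{equation}
The same bound holds with $-\lambda_1(H)$ in place of $\lambda_N(H)$.
\end{theorem}

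We deduce it from a comparison theorem for a smoothed indicator of the event $\{\lambda_N<E\}$. Fix $0<\epsilon\le1/30$ and set
\begin{equation}\label{param}
p:=\lceil1/\epsilon\rceil\,,\qquad \eta:=N^{-1+6\epsilon}\,,\qquad \ell:=(2N)^{1/p}\eta\le 2N^{-1+7\epsilon}\,.
\end{equation}
Fix also a smooth function $F:\R\to[0,1]$ with $F=1$ on $(-\infty,1/2]$ and $F=0$ on $[1,\infty)$. For $E\in\R$ and $A\in\cH$ with $\lambda_N(A)<E$, define
\begin{equation}\label{observable}
R\equiv R(E):=(E-A)^{-1}\,,\qquad \X_E(A):=\Tr(\eta R)^p\,,\qquad \Phi_E(A):=F\big(\X_E(A)\big)\,.
\end{equation}
Note that $R$ is positive definite. If $\lambda_N(A)\ge E$, we put $\Phi_E(A):=0$.

Taylor remainders involve matrices in which a few entries have been shrunk. We therefore let $\cW_m$ be the class of random matrices in $\cH$ that satisfy (i) and (iii), with the fixed constants $\mu_k$, and satisfy (ii) for all but at most $m$ pairs $a<b$. Thus $H,W\in\cW_0$.

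\begin{theorem}[Comparison theorem]\label{thm:compare}
Fix $m\ge0$. For large $N$, all $K\in\cW_m$ and all $|E-2|\le N^{-1/3}$,
\begin{equation}\label{compare}
\big|\E\Phi_E(K)-\E\Phi_E(W)\big|\le CN^{-\epsilon/2}\sup_{L\in\cW_{m+2}}\P\big(E-\ell\le\lambda_N(L)<E\big)+\frac CN\,.
\end{equation}
\end{theorem}

\subsection{Organization of the paper and outline of proofs}
Section~\ref{sec:prelim} contains three simple lemmas. The proof then has three parts.
\begin{enumerate}
\item The probability in \eqref{compare} is at most $CN^{2/3}\ell$ plus twice the distance to the Tracy--Widom law. Because of the factor $N^{-\epsilon/2}$, finitely many applications of \eqref{compare} reduce this distance from $1$ to $O(N^{2/3}\ell)$. This gives Theorem~\ref{thm:main}; see Section~\ref{sec:main}.
\item When two moments match, the Lindeberg replacement normally loses a factor $N^2N^{-3/2}=N^{1/2}$ in the third order terms. These terms are odd under a change of sign of one row and column. That change involves fewer than $N$ independent entries and preserves their first two moments, so a second replacement gains a factor $N\cdot N^{-3/2}=N^{-1/2}$. See Section~\ref{sec:replace}.
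\item The derivatives of $\Phi_E$ vanish unless $E-\ell\le\lambda_N\le E-\eta$. On this event, positivity of $R$ and the Schur complement formula show that they are $O(N^{-\epsilon})$, up to a negligible probability. See Section~\ref{sec:deriv}.
\end{enumerate}

\smallskip
\noindent{\it Notation:} The constants $C$, those implicit in $O(\cdot)$, and the threshold in ``large $N$'' may depend on $F$, $(\mu_k)$ and fixed parameters such as $\epsilon,m,r_0$. They never depend on $N$, on $E$, on matrix indices, or on the choice of a matrix in $\cW_m$. We write $\|Y\|_q:=(\E|Y|^q)^{1/q}$. On $\cH$ we use the real coordinates $A_{aa}$, $\operatorname{Re}A_{ab}$ and, if $\beta=2$, $\operatorname{Im}A_{ab}$, where $a<b$. For a smooth function $\Phi$ on $\cH$, we let $\cD\Phi(A)$ be the largest absolute value at $A$ of a partial derivative of $\Phi$ of order $1,\dots,6$ in these coordinates.

\section{Preliminaries}\label{sec:prelim}

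\subsection{Relating the largest eigenvalue to the resolvent}

\begin{lemma}\label{lem:sandwich}
The function $\Phi_E$ is smooth on $\cH$, and
\begin{equation}\label{sandwich}
\one\big(\lambda_N(A)<E-\ell\big)\le\Phi_E(A)\le\one\big(\lambda_N(A)<E\big)\,.
\end{equation}
Moreover, $\cD\Phi_E(A)=0$ unless $E-\ell\le\lambda_N(A)\le E-\eta$.
\end{lemma}

\begin{proof}
If $\lambda_N<E-\ell$, then $\X_E\le N(\eta/\ell)^p=1/2$, so $\Phi_E=1$. If $E-\eta<\lambda_N<E$, then $\X_E>1$. Hence $\Phi_E$ vanishes on the open set $\{\lambda_N>E-\eta\}$. It is smooth on the open set $\{\lambda_N<E\}$, and these two sets cover $\cH$. All claims follow.
\end{proof}

\subsection{Quadratic forms}
We include the proof of the following standard estimate.

\begin{lemma}\label{lem:quad}
Fix $m\ge 0$ and $q\ge2$. Let $x$ be a column of $K\in\cW_m$ with its diagonal entry removed, and let $B$ be a deterministic Hermitian matrix of size $N-1$. Then
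\[
\big\|x^*Bx-N^{-1}\Tr B\big\|_q\le CN^{-1}(\Tr B^2)^{1/2}.
\]
\end{lemma}

\begin{proof}
For martingale differences $d_j$, Burkholder's inequality \cite{Bu} and Minkowski's inequality give
\begin{equation}\label{burk}
\Big\|\sum_jd_j\Big\|_q^2\le C\Big\|\sum_j|d_j|^2\Big\|_{q/2}\le C\sum_j\|d_j\|_q^2\,.
\end{equation}
Now $x^*Bx-\E[x^*Bx]$ is the sum of the martingale differences
\[
d_j=B_{jj}\big(|x_j|^2-\E|x_j|^2\big)+2\operatorname{Re}\Big(\overline{x_j}\sum_{k<j}B_{jk}x_k\Big).
\]
By independence, and \eqref{burk} applied to the inner sum, $\|d_j\|_q^2\le CN^{-2}\sum_{k\le j}|B_{jk}|^2$. A second use of \eqref{burk} yields $\|x^*Bx-\E[x^*Bx]\|_q\le CN^{-1}(\Tr B^2)^{1/2}$. Finally, $\E|x_j|^2=1/N$ for all but at most $m$ indices $j$. So $\E[x^*Bx]$ differs from $N^{-1}\Tr B$ by at most $CN^{-1}\max_j|B_{jj}|\le CN^{-1}(\Tr B^2)^{1/2}$.
\end{proof}

\subsection{The Gaussian ensembles}
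We use two standard consequences of the Painlev\'e formulas in \cite{TW1,TW2}: the function $\TW_\beta$ is Lipschitz on every half-line $[r_1,\infty)$, and $1-\TW_\beta(r)\le Ce^{-r}$ for $r\ge0$. Set
\[
T(E):=\TW_\beta\big(N^{2/3}(E-2)\big)\,.
\]

\begin{lemma}\label{lem:gauss}
Fix $r_1\in\R$. For large $N$ of either parity and $2+r_1N^{-2/3}\le E\le3$,
\[
\big|\P(\lambda_N(W)<E)-T(E)\big|\le CN^{-1/3}.
\]
\end{lemma}

\begin{proof}
For $\beta=2$ this is contained in Theorem~\ref{thm:gauss}. Let $\beta=1$ and $r:=N^{2/3}(E-2)\in[r_1,N^{2/3}]$. For $|n-N|\le1$ we have
\[
(n-1)^{1/6}\big(\sqrt NE-\sqrt{4n-2}\big)=r+O\big(N^{-1/3}+|r|/N\big)=r+O(N^{-1/3})\,.
\]
If $n$ is even, Theorem~\ref{thm:gauss} therefore gives $\P(\Lambda_n<\sqrt NE)=T(E)+O(N^{-1/3})$. This settles even $N$. For odd $N$, realize the unnormalized GOE matrices of sizes $N-1$, $N$ and $N+1$ as nested principal submatrices. Then $\Lambda_{N-1}\le\Lambda_N\le\Lambda_{N+1}$, and the claim follows from the cases $n=N\pm1$.
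\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first derive Theorem~\ref{thm:main} from the comparison theorem, and then reduce the latter to two propositions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\epsilon:=\min\{1/30,\omega/8\}$ in \eqref{param} and put $\rho:=N^{-1/3+7\epsilon}$. For $0\le j\le p$, define
\[
I_j:=\big[2+r_0N^{-2/3}-j\ell,\ 2+N^{-1/2}+j\ell\big]\,,\qquad
\Delta_j:=\sup_{K\in\cW_{2j}}\ \sup_{E\in I_j}\big|\P(\lambda_N(K)<E)-T(E)\big|\,.
\]
Since $N^{2/3}\ell\le2\rho\to0$, for large $N$ every $E\in I_p$ satisfies $|E-2|\le N^{-1/3}$ and $E\ge2+(r_0-1)N^{-2/3}$. Thus Theorem~\ref{thm:compare} and Lemma~\ref{lem:gauss} apply on $I_p$, and $T$ varies by at most $C\rho$ on any subinterval of $I_p$ of length $\ell$.

Let $j<p$, $K\in\cW_{2j}$, $E\in I_j$ and $E'\in\{E,E+\ell\}$. The points $E'-\ell$ and $E'$ lie in $I_{j+1}$, within distance $\ell$ of $E$. By the definition of $\Delta_{j+1}$,
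\[
\sup_{L\in\cW_{2j+2}}\P\big(E'-\ell\le\lambda_N(L)<E'\big)\le2\Delta_{j+1}+C\rho\,.
\]
By \eqref{sandwich} and Lemma~\ref{lem:gauss}, $\E\Phi_{E'}(W)=T(E)+O(\rho)$. Hence Theorem~\ref{thm:compare} gives
\[
\big|\E\Phi_{E'}(K)-T(E)\big|\le C\rho+CN^{-\epsilon/2}\Delta_{j+1}\,.
\]
Since $\E\Phi_E(K)\le\P(\lambda_N(K)<E)\le\E\Phi_{E+\ell}(K)$ by \eqref{sandwich}, we conclude that
\begin{equation}\label{recursion}
\Delta_j\le C\rho+CN^{-\epsilon/2}\Delta_{j+1}\,,\qquad 0\le j<p\,.
\end{equation}
Starting from $\Delta_p\le1$ and using $p\epsilon\ge1$, we obtain $\Delta_0\le C\rho+CN^{-1/2}\le C\rho$.

This bounds the difference in \eqref{main} by $C\rho$ for $r_0\le r\le N^{1/6}$. For $r>N^{1/6}$, monotonicity shows that both distribution functions lie between $\TW_\beta(N^{1/6})-\Delta_0\ge1-C\rho$ and $1$. As $C\rho\le N^{-1/3+\omega}$ for large $N$, this proves \eqref{main}. For the smallest eigenvalue, apply \eqref{main} to $-H$.
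\end{proof}

The following two propositions are proved in Sections~\ref{sec:replace} and~\ref{sec:deriv}. The first makes no reference to eigenvalues.

\begin{proposition}\label{prop:replace}
Fix $m\ge0$. Let $\Phi:\cH\to\R$ be smooth and bounded, with $\cD\Phi\le N^6$ everywhere. Assume that $\Phi(SAS)=\Phi(A)$ for all $A\in\cH$ and all diagonal matrices $S$ with diagonal entries $\pm1$. Then for every $K\in\cW_m$,
\begin{equation}\label{M}
\big|\E\Phi(K)-\E\Phi(W)\big|\le CM\,,\qquad\text{where}\quad M:=N^{\epsilon/2}\sup_{L\in\cW_{m+2}}\E\big[\cD\Phi(L)\big]+\frac1N\,.
\end{equation}
The constant $C$ does not depend on $\Phi$.
\end{proposition}

\begin{proposition}\label{prop:deriv}
Fix $m\ge0$. For large $N$ and $|E-2|\le N^{-1/3}$, we have $\cD\Phi_E\le N^6$ everywhere, and for every $K\in\cW_m$,
\begin{equation}\label{deriv}
\E\big[\cD\Phi_E(K)\big]\le CN^{-\epsilon}\,\P\big(E-\ell\le\lambda_N(K)<E\big)+N^{-2}.
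\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
The function $\Phi_E$ depends only on the eigenvalues, so $\Phi_E(SAS)=\Phi_E(A)$. By Lemma~\ref{lem:sandwich} and Proposition~\ref{prop:deriv}, it satisfies the other hypotheses of Proposition~\ref{prop:replace}. Inserting \eqref{deriv}, with $m+2$ in place of $m$, into \eqref{M} gives \eqref{compare}.
\end{proof}

\section{Replacement and sign reversal: proof of Proposition \ref{prop:replace}}\label{sec:replace}

\begin{proof}[Proof of Proposition \ref{prop:replace}]
We expand in a single entry, and then use this expansion twice.

\smallskip
{\bf Step 1: Changing one entry.}
Let $L\in\cW_{m+1}$ and $a\le b$. For $\theta\in[0,1]$, let $L_\theta$ be obtained from $L$ by multiplying the entries at $(a,b)$ and $(b,a)$ by $\theta$. Then $L_\theta\in\cW_{m+2}$, and $L_0$ is independent of $x:=L_{ab}$. We regard $x$ as a point of $\R$ or $\R^2$. For a multi-index $\alpha$, we write $x^\alpha$ for the monomial and $\partial_{ab}^\alpha$ for the partial derivative in the corresponding coordinates.

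Let $n\ge1$, and let $\Psi$ be a partial derivative of $\Phi$ of order between $0$ and $6-n$. We claim that
\begin{equation}\label{taylor}
\E\Psi(L)=\sum_{|\alpha|<n}\frac{\E[x^\alpha]}{\alpha!}\,\E\big[\partial_{ab}^\alpha\Psi(L_0)\big]+O\big(N^{-n/2}M\big)\,.
\end{equation}
Indeed, by Taylor's formula with integral remainder, the error is at most $CN^{-n/2}\sup_\theta\E[Y\,\cD\Phi(L_\theta)]$, where $Y:=|\sqrt Nx|^n$. All moments of $Y$ are bounded, so Markov's inequality gives $\E[Y\one(Y>N^{\epsilon/2})]\le CN^{-7}$. Therefore
\[
\E\big[Y\,\cD\Phi(L_\theta)\big]\le N^{\epsilon/2}\,\E\big[\cD\Phi(L_\theta)\big]+N^6\,\E\big[Y\one(Y>N^{\epsilon/2})\big]\le CM\,,
\]
which proves \eqref{taylor}.

In particular, suppose that $L,L'\in\cW_{m+1}$ differ only at $(a,b)$ and $(b,a)$, and that $L_{ab}$ and $L'_{ab}$ have the same moments of all orders $|\alpha|<n$. Then $L_0=L_0'$, so
\begin{equation}\label{swap}
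\big|\E\Psi(L)-\E\Psi(L')\big|\le CN^{-n/2}M\,.
\end{equation}

\smallskip
{\bf Step 2: Reversing the signs in one row and column.}
We show that
\begin{equation}\label{odd}
\big|\E\big[\partial_{ab}^\alpha\Phi(L)\big]\big|\le CN^{-1/2}M\qquad\text{for }L\in\cW_{m+1},\quad a<b,\quad|\alpha|=3\,.
\end{equation}
Put $\Psi:=\partial^\alpha_{ab}\Phi$. Let $S$ be diagonal with $S_{aa}=-1$ and $S_{cc}=1$ for $c\ne a$. The map $A\mapsto SAS$ reverses the signs of the off-diagonal entries in row and column $a$, and fixes all other entries. Differentiating $\Phi(SAS)=\Phi(A)$ three times in the coordinates of $A_{ab}$ gives $\Psi(SAS)=-\Psi(A)$. Hence
\[
2\,\E\Psi(L)=\E\Psi(L)-\E\Psi(SLS)\,.
\]
Pass from $L$ to $SLS$ in $N-1$ steps, each of which reverses the signs of one pair $L_{ac},L_{ca}$ with $c\ne a$. All intermediate matrices belong to $\cW_{m+1}$. A centered random variable and its negative have the same moments of orders one and two. So \eqref{swap} applies with $n=3$, and each step changes the expectation of $\Psi$ by at most $CN^{-3/2}M$. Summing over the steps gives \eqref{odd}.

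\smallskip
{\bf Step 3: Replacing all entries.}
Take $W$ independent of $K$. Replace the entries of $K$ by those of $W$, one pair $a\le b$ at a time. All intermediate matrices belong to $\cW_m$. Let $L,L'$ be the matrices before and after the replacement at $(a,b)$.

Suppose first that $a=b$, or that $K_{ab}$ violates (ii). There are at most $N+m$ such pairs. The means of $K_{ab}$ and $W_{ab}$ agree, so \eqref{swap} with $\Psi=\Phi$ and $n=2$ gives $|\E\Phi(L)-\E\Phi(L')|\le CN^{-1}M$.

For every other pair, (i) and (ii) show that the moments of orders one and two agree. We subtract the expansions \eqref{taylor} for $L$ and $L'$, with $\Psi=\Phi$ and $n=4$, and apply \eqref{odd} to $L_0\in\cW_{m+1}$. This gives
\[
\big|\E\Phi(L)-\E\Phi(L')\big|\le CN^{-3/2}\max_{|\alpha|=3}\big|\E\big[\partial_{ab}^\alpha\Phi(L_0)\big]\big|+CN^{-2}M\le CN^{-2}M\,.
\]
There are fewer than $N^2$ such pairs. Adding up all the replacements proves \eqref{M}.
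\end{proof}

\section{The resolvent above the spectrum: proof of Proposition \ref{prop:deriv}}\label{sec:deriv}

Since $R$ is positive definite, it will be enough to estimate its diagonal entries. Their average approximately solves $s(2-s)=1$. This equation has the single root $s=1$, so no continuity argument is needed to select a solution.

\begin{lemma}\label{lem:resolvent}
Fix $m\ge0$. Let $N$ be large, $K\in\cW_m$ and $|E-2|\le2N^{-1/3}$. Outside an event of probability at most $N^{-9}$, the following holds: if $\lambda_N(K)\le E-\eta$, then $R=(E-K)^{-1}$ satisfies
\[
\max_i|R_{ii}-1|\le CN^{-\epsilon}.
\]
\end{lemma}

\begin{proof}
Let $K^{(i)}$ be $K$ with row and column $i$ removed, and let $x^{(i)}$ be the $i$-th column of $K$ without its diagonal entry. These are independent. Write $R^{(i)}:=(E-K^{(i)})^{-1}$ when the inverse exists. Apply Lemma~\ref{lem:quad} conditionally on $K^{(i)}$, then Markov's inequality with a high moment, and take a union bound over $i$. Using also (iii) for $K_{ii}$, we find that outside an event of probability at most $N^{-9}$,
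\begin{equation}\label{good}
|K_{ii}|\le N^{-2\epsilon}\,,\qquad\big|(x^{(i)})^*R^{(i)}x^{(i)}-N^{-1}\Tr R^{(i)}\big|\le N^{-1+\epsilon}\big(\Tr(R^{(i)})^2\big)^{1/2}
\end{equation}
for every $i$ such that $R^{(i)}$ exists. The rest of the proof is deterministic.

Assume \eqref{good} and $\lambda_N(K)\le E-\eta$, and set $s:=N^{-1}\Tr R>0$. The eigenvalues of $K^{(i)}$ interlace those of $K$. On $(-\infty,E-\eta]$, the function $t\mapsto(E-t)^{-1}$ is increasing with values in $(0,\eta^{-1}]$. Hence every $R^{(i)}$ exists, and
\[
0\le\Tr R-\Tr R^{(i)}\le\eta^{-1}\,,\qquad\Tr(R^{(i)})^2\le\eta^{-1}\Tr R^{(i)}\le Ns/\eta\,.
\]
Since $N\eta=N^{6\epsilon}$, it follows that $|N^{-1}\Tr R^{(i)}-s|\le N^{-6\epsilon}$, and that the last bound in \eqref{good} is at most $N^{-2\epsilon}\sqrt s$. The Schur complement formula now gives
\begin{equation}\label{schur}
\frac1{R_{ii}}=E-K_{ii}-(x^{(i)})^*R^{(i)}x^{(i)}=2-s+\delta_i\,,\qquad|\delta_i|\le CN^{-2\epsilon}(1+\sqrt s)\,.
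\end{equation}
The left side is positive, so $s<2+CN^{-2\epsilon}(1+\sqrt s)$. For large $N$ this forces $s\le3$, and thus $|\delta_i|\le CN^{-2\epsilon}$. Multiplying \eqref{schur} by $R_{ii}$ and averaging over $i$, we get
\[
(s-1)^2=1-s(2-s)=\frac1N\sum_iR_{ii}\delta_i\le s\max_i|\delta_i|\le CN^{-2\epsilon}.
\]
So $s=1+O(N^{-\epsilon})$, and \eqref{schur} becomes $1/R_{ii}=1+O(N^{-\epsilon})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deriv}]
By Lemma~\ref{lem:sandwich}, we need only consider matrices $A$ with $E-\ell\le\lambda_N(A)\le E-\eta$. For such $A$ we have $0<R\le\eta^{-1}$. Set
\[
u:=\max_iR_{ii}\,,\qquad v:=\eta\max_i(R^2)_{ii}\,,\qquad\text{so that}\quad v\le u\le\eta^{-1}.
\]
The matrices $\eta^{n-1}R^n$ are positive definite and decrease with $n$. Every entry of a positive definite matrix is bounded in modulus by the largest diagonal entry. Hence, for all $i,j$,
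\begin{equation}\label{entries}
\big|\eta^{n-1}(R^n)_{ij}\big|\le\begin{cases}u&\text{if }n=1,\\ v&\text{if }n\ge2.\end{cases}
\end{equation}

The derivative of $R$ in any one coordinate is $RVR$, where $V$ has at most two nonzero entries, each of modulus one. A partial derivative of $\X_E=\eta^p\Tr R^p$ of order $k\ge1$ is therefore a sum of $p(p+1)\cdots(p+k-1)$ terms of the form
\[
\eta^p\Tr\big(V_1R^{n_1}\cdots V_kR^{n_k}\big)=\Tr\prod_{j=1}^k\big(V_j\,\eta^{n_j-1}R^{n_j}\big)\,,\qquad n_j\ge1\,,\quad\sum_{j=1}^k(n_j-1)=p\,.
\]
Each such trace is a sum of at most $2^k$ products of $k$ entries as in \eqref{entries}, with coefficients of modulus one. At least one $n_j$ exceeds $1$, so the derivative is bounded by $Cvu^{k-1}$.

By the chain rule, a derivative of $\Phi_E=F(\X_E)$ of order $k\le6$ is a sum of boundedly many terms. Each is $F^{(j)}(\X_E)$, for some $j\ge1$, times a product of $j$ derivatives of $\X_E$ of total order $k$. Such a term is at most $Cv^ju^{k-j}\le Cvu^{k-1}$ in modulus. Thus
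\begin{equation}\label{uv}
\cD\Phi_E(A)\le Cv(1+u)^5.
\end{equation}
In particular, $\cD\Phi_E\le C\eta^{-6}\le N^6$ for large $N$.

It remains to show that $v$ is typically small. For $t\ge\eta$ we have $\eta t^{-2}\le2\big(t^{-1}-(t+\eta)^{-1}\big)$. Applied to the eigenvalues of $E-A$, this gives $\eta R(E)^2\le2\big(R(E)-R(E+\eta)\big)$, and so
\[
v\le2\max_i\big(R_{ii}(E)-R_{ii}(E+\eta)\big)\,.
\]
Now take $A=K$ and apply Lemma~\ref{lem:resolvent} at $E$ and at $E+\eta$. Outside an event of probability at most $2N^{-9}$, we obtain $u\le2$ and $v\le CN^{-\epsilon}$ whenever $\lambda_N(K)\le E-\eta$. Then \eqref{uv} and Lemma~\ref{lem:sandwich} give
\[
\cD\Phi_E(K)\le CN^{-\epsilon}\,\one\big(E-\ell\le\lambda_N(K)<E\big)\,.
\]
The exceptional event contributes at most $2N^{-9}N^6\le N^{-2}$ to the expectation. This proves \eqref{deriv}, and completes the proofs of Theorems~\ref{thm:compare} and~\ref{thm:main}.
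\end{proof}

\end{document}
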